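\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathbb V}
\newcommand{\F}{\mathcal F}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\bk}{\mathbf k}
\newcommand{\bi}{\mathbf i}
\newcommand{\bs}{\mathbf s}
\newcommand{\tp}{\mathrm{top}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Sk}{Sk}
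\DeclareMathOperator{\Co}{Coind}
\DeclareMathOperator{\lm}{lm}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Characters of simple modules over the super Yangian $YQ(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the character of every finite-dimensional simple module over the super Yangian $YQ(n)$ through one simple module over a degenerate affine Sergeev algebra, which is read off explicitly from the highest weight. If no parameter of the highest weight lies in $\frac12\Z$, this gives a finite formula in Kazhdan--Lusztig polynomials and Schur $Q$-functions. The proof rests on a subrepresentation theorem for finite $W$-algebras of $Q(nl)$.
\end{abstract}

\maketitle

\section{Introduction}

After a twist by a one-dimensional module, every finite-dimensional simple module over the Yangian of $\gl(n)$ is obtained by Drinfeld's functor \cite{D} from a simple module over a degenerate affine Hecke algebra. Arakawa \cite{A} used this to express all simple characters through Kazhdan--Lusztig polynomials.

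Nazarov \cite{N2} constructed a Drinfeld functor for the Yangian $YQ(n)$ of the queer Lie superalgebra, with the degenerate affine Sergeev algebra $H_d$ in place of the Hecke algebra. This functor misses most simple modules. The modules in its image have non-negative integer weights, and twists do not change weights, while the weights of a simple $YQ(n)$-module may be complex. For $n=1$ all simple finite-dimensional modules were constructed by Poletaeva and Serganova \cite{PS2}, by means of principal $W$-algebras.

Starting from their result, we treat the character problem for all $n$. First we prove that, up to a twist, every finite-dimensional simple module $L$ embeds in a tensor product of finite-dimensional evaluation modules (Theorem \ref{subrep}). This extends the subquotient theorem of \cite{PS2} from principal to rectangular nilpotent orbits. Next we find a substitute for the powers of the determinant, which $Q(n)$ lacks. It is provided by the modules with staircase highest weights $(t+n-1,\dots,t+1,t)$. The product of $L$ with suitable staircase modules stays simple, and a twist of it is the image of a simple $H_d$-module $M$ under the Drinfeld functor (Theorem \ref{polynomial}). Finally we compute $M$: the highest weight of $L$ spells a word, and $M$ is obtained by applying crystal operators along this word.

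The main results are Theorems \ref{main} and \ref{KL}. The first holds for every $L$ and gives $\ch L$ in terms of the formal character of $M$. The second is a finite Kazhdan--Lusztig formula, valid when no parameter of $L$ lies in $\frac12\Z$; no typicality is assumed. Multiplicities in tensor products reduce to Sergeev algebras in the same way (Corollary \ref{products}). For parameters in $\frac12\Z$ we obtain the reduction to $M$, but no closed formula for the character of $M$. This dependence is unavoidable, since the dimension of every simple $H_d$-module is a weight multiplicity of a simple $YQ(d)$-module (Remark \ref{sharp}).

The closest earlier work is that of Chen and Cheng \cite{CC}, who reduce the multiplicities in Verma modules over $W$-algebras of $Q(N)$ to those in the category $\mathcal O$. For weights with no coordinate in $\frac12\Z$, the latter are described by Brundan and Davidson \cite{BD}. That route expands simple characters in Verma characters, in general with infinitely many terms. Our formulas are finite and involve only finite-dimensional modules. For $W$-algebras of $\gl(m|n)$ see \cite{CW,LP}, and for a functor from $Q(N)$-modules to $H_d$-modules see \cite{HKS}.

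\section{Notations and preliminary results}

All spaces are complex superspaces, and $\dim$ is the total dimension. Isomorphisms, embeddings and Grothendieck groups are taken up to change of parity. A simple module is of Q-type if it has an odd automorphism. If $X,X'$ are simple and both of Q-type, then $X\otimes X'$ is a sum of two copies of a module $X\boxtimes X'$. For other simple $X,X'$ we put $X\boxtimes X'=X\otimes X'$.

Fix a set $\Sigma$ of representatives for $\C^\times/\pm1$ which consists of the positive elements of $\frac12\Z$ and of entire cosets of $\Z$. For $s\in\C$ put
$$\gamma_s=1-s(s+1)u^{-2},\qquad \zeta_s=\gamma_{s-1}/\gamma_s .$$
Then $\gamma_s=\gamma_{-s-1}$ and $\zeta_{-s}=\zeta_s^{-1}$. The $\zeta_s$ with $s\in\Sigma$ are multiplicatively independent.

\subsection{The Yangian}
We follow \cite{N2}. Let $\V=\C^{n|n}=\V^1\oplus\dots\oplus\V^n$, where $\V^a\simeq\C^{1|1}$ is said to have \emph{colour} $a$. Let $J$ be an odd operator preserving colours, with $J^2=-1$. Its supercentralizer is $Q(n)$, and $e_{aa}\in Q(n)$ is the projection to $\V^a$. Characters are written in the variables $\tau_a=e^{\varepsilon_a}$. Let $P$ be the flip of $\V\otimes\V$, and put
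$$P'=PJ_1J_2=J_1PJ_1^{-1}=-PP'P,\qquad R(u,v)=1-\frac P{u-v}+\frac{P'}{u+v}.$$
The product $R(u,z)R(-u,-z)$ is the scalar $\rho(u,z)=1-(u-z)^{-2}-(u+z)^{-2}$, and
\begin{equation}\label{rho}
\rho(u,z)=\zeta_s/\zeta_{s+1}\quad\text{if } z^2=s(s+1).
\end{equation}
The Yangian $YQ(n)$ is generated by the entries of an even matrix $T(u)=1+\sum_{r\ge1}T^{(r)}u^{-r}$, where $T^{(r)}\in\End\V\otimes YQ(n)$, subject to
$$R(u,v)T_1(u)T_2(v)=T_2(v)T_1(u)R(u,v),\qquad JT(u)J^{-1}=T(-u).$$
On a tensor product $X\otimes X'$ the matrix $T$ acts by $T^XT^{X'}$. We use three kinds of modules.
\begin{itemize}
\item The module $\V_z$ is $\V$ with $T(u)=R(u,z)$.
\item For $f\in1+u^{-2}\C[[u^{-2}]]$, the one-dimensional module $\Gamma_f$ has $T(u)=f$. A \emph{twist} is the tensor product with some $\Gamma_f$.
\item For a $Q(n)$-module $E$, let $x_E$ be the action of $P-P'\in\End\V\otimes Q(n)$ on $\V\otimes E$. The evaluation module $\ev E$ has $T(u)=1-x_Eu^{-1}$.
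\end{itemize}
The operator $x_E$ commutes with $Q(n)$ and anticommutes with $J$. A direct computation gives
\begin{equation}\label{square}
x_E^2=s(s+1)\quad\text{if $n=1$ and $e_{11}$ acts on $E$ by $s$.}
\end{equation}
Every $YQ(n)$-module $X$ is a $Q(n)$-module, with $x_X=-T^{(1)}$. Twists do not change this action.

On $E\otimes\V^{\otimes d}$ let $x_k$ be the operator $x$ attached to the $k$-th copy of $\V$ and the module $E\otimes\V^{\otimes(k-1)}$. These operators commute with each other.

\begin{lemma}\label{fusion}
Let $E,E'$ be finite-dimensional $Q(n)$-modules, where $E'$ is simple and embeds in $E\otimes\V^{\otimes d}$. Then $\ev E'$ embeds in $\ev E\otimes\V_{z_1}\otimes\dots\otimes\V_{z_d}$ for any joint eigenvalue $(z_k)$ of $(x_k)$ on $\Hom_{Q(n)}(E',E\otimes\V^{\otimes d})$.
\end{lemma}
\begin{proof}
By induction it suffices to show that $\ev E''\subset\ev E\otimes\V_z$, where $E''=\ker(x_1-z)\subset E\otimes\V$. Let $x_E$ refer to the auxiliary copy of $\V$. Then $x_EP=Px_1$ and $x_EP'=-P'x_1$. Hence on $\V\otimes E''$
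$$(1-x_Eu^{-1})R(u,z)=1-(x_E+P-P')u^{-1}.\qedhere$$
\end{proof}

\subsection{The case $n=1$}\label{rankone}
Let $V(s)$ be the evaluation module of the simple $Q(1)$-module of weight $s$, and let $V(\bs)=V(s_1)\boxtimes\dots\boxtimes V(s_m)$. The following is proved in \cite[Sections 4, 5]{PS2}.
\begin{itemize}
\item[(a)] The finite-dimensional simple $YQ(1)$-modules are the $V(\bs)\otimes\Gamma_f$ with $s_i+s_j\ne0$ for all $i,j$, including $i=j$. The series $f$ and the multiset $\bs$, called the \emph{core}, are unique. The module has dimension $2^{\lceil m/2\rceil}$, and it is of Q-type exactly when $m$ is odd.
\item[(b)] For any $\bs$, the class of $V(\bs)$ in the Grothendieck group does not depend on the order of the $s_i$.
\item[(c)] For $s\ne0$ the constituents of $V(s,-s)$ are $\Gamma_{\gamma_s}$ and $\Gamma_{\gamma_{s-1}}$.
\end{itemize}

\subsection{Highest weights}
Let $T_{ab}(u)$ be the block of $T(u)$ in $\Hom(\V^b,\V^a)$. Its entries have weight $\varepsilon_b-\varepsilon_a$. The entries of $T_{aa}$ generate a copy $Y_a$ of $YQ(1)$. A vector is \emph{singular} if it is killed by all $T_{ab}$ with $a>b$.

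By the defining relations, the supercommutator of entries of $T_{ab}$ and $T_{cd}$ is a combination of products of entries of $T_{cb}$ and $T_{ad}$, in whichever order we choose. So the $Y_a$ preserve the space of singular vectors and supercommute on it. The PBW theorem \cite[Corollary 2.4]{N2} now gives the usual highest weight theory, as in \cite[Section 3.2]{Mol}. The singular vectors of a finite-dimensional simple module $L$ form its highest weight space
$$L^{\tp}\simeq\Lambda_1\boxtimes\dots\boxtimes\Lambda_n,$$
where $\Lambda_a$ is a simple $Y_a$-module. The \emph{highest weight} $(\Lambda_a)$ determines $L$, and $L$ has the same type as $L^\tp$. On a tensor product of singular vectors $T_{aa}$ acts by $T^X_{aa}T^{X'}_{aa}$.

A \emph{tableau} of $L$ is a complex $n\times l$ matrix $A$ such that each $\Lambda_a$ is a constituent of $V(A_{a1},\dots,A_{al})$. In this case $L$ is a subquotient of a tensor product of $l$ evaluation Verma modules, whose highest weights are the columns of $A$.

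\begin{lemma}\label{tableau}
Every finite-dimensional simple module has a twist which admits a tableau.
\end{lemma}
\begin{proof}
Let $\widetilde R=(u^2-v^2)R(u,v)=u^2-v^2-u(P-P')-v(P+P')$. Consider the equation
$$\widetilde R\,\Phi_1T_2(v)=T_2(v)\Phi_1\widetilde R$$
for an even $\Phi\in\End(\V\otimes L)((u^{-1}))$. Its coefficients in $v$ form a linear system over $\C[u]$, and $T(u)$ is a solution. Scale a non-zero solution so that $\Phi=\Phi^0+O(u^{-1})$ with $\Phi^0\ne0$. The terms with $u^2$ show that $\Phi^0_1$ commutes with $T_2(v)$. The coefficients of $u^1v^0$ and $u^0v^1$ then show that it commutes with $P\mp P'$. Hence $\Phi^0$ is a scalar.

It follows that a solution with a zero diagonal entry vanishes, so the space of solutions is one-dimensional. Thus $T(u)$ is a scalar series times a rational matrix. Write $\Lambda_a=V(\bs_a)\otimes\Gamma_{f_a}$. Then all ratios $f_a/f_b$ are rational. After a twist each $f_a$ is a polynomial in $u^{-2}$, and so a product of factors $\gamma_s$. Form row $a$ from $\bs_a$ and a pair $(s,-s)$ for each factor, and add zeros to make the rows equally long. By (b) and (c) this is a tableau.
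\end{proof}

\subsection{Central characters}
Let $Z(u)$ be Nazarov's central series. It is the product of the supertransposes of $T(u)$ and $T(u)^{-1}$, and it is group-like \cite[Proposition 3.1, Corollary 3.3]{N2}. It acts on $\Gamma_f$ by $1$. It acts on $\V_z$ by $\rho(u,z)^{-1}$, because the partial supertransposes of $R(u,z)$ and $R(-u,-z)$ are inverse to each other. We write $Z_L$ for its value on a simple module $L$. The \emph{total core} of $L$ is the union of the cores of the $\Lambda_a$, with pairs $(s,-s)$ removed.

\begin{lemma}\label{center}
We have $Z_L=\prod\zeta_s$, where $s$ runs over the total core of $L$. In particular, $Z_L$ determines the total core.
\end{lemma}
\begin{proof}
If $\lambda$ is a strict partition, the simple $Q(n)$-module $E(\lambda)$ of highest weight $\lambda$ embeds in $\V^{\otimes d}$ \cite{Se}. The Jucys--Murphy elements $x_k$ have eigenvalues with $z_k^2=c(c+1)$, where $c$ runs over $0,\dots,\lambda_a-1$ for each $a$ \cite{N1}. By Lemma \ref{fusion} and (\ref{rho}), $Z(u)$ acts on $\ev E(\lambda)$ by $\prod_a\zeta_{\lambda_a}$. Strict partitions are Zariski dense, so this formula holds on all Verma modules. Now apply Lemma \ref{tableau}.
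\end{proof}

\section{The subrepresentation theorem}

Let $N=nl$ and $\g=Q(N)$. Cutting matrices into $n\times n$ blocks defines a $\Z$-grading with $\g_0\simeq Q(n)^{\oplus l}$. Put $\p=\g_{\ge0}$ and $\m=\g_{<0}$. Let $\chi:\m\to\C$ be the sum of the traces of the even blocks just below the diagonal. A \emph{Whittaker module} is a $\g$-module on which all $y-\chi(y)$, $y\in\m$, act locally nilpotently. For any $\g$-module, let $\Wh$ denote the common kernel of these operators. It is a module over the finite $W$-algebra $W\subset U(\p)$. We regard every $\g_0$-module as a $\p$-module, and hence as a $W$-module. The same definitions apply to $\g_{\bar0}=\gl(N)$. We need three known results.
\begin{itemize}
\item[(W1)] The functor $\Wh$ is an equivalence from Whittaker modules to $W$-modules. This is Skryabin's theorem for $\gl(N)$; for $Q(N)$ see \cite{Zh}. We denote its inverse by $\Sk$.
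\item[(W2)] The map $W\to U(\g_0)\simeq U(Q(n))^{\otimes l}$ is injective. For a suitable order of the factors and suitable signs of the odd generators, its image is the image of $YQ(n)$ under the iterated coproduct followed by evaluation \cite{PS1}.
\item[(W3)] Every finite-dimensional simple module over the $W$-algebra of $\gl(N)$ is a quotient of a finite-dimensional simple $\gl(n)^{\oplus l}$-module \cite[Theorems 7.9, 7.13]{BK1}. By contragredient duality, which reverses the order of the factors, it is also a submodule of such a module.
\end{itemize}

\begin{theorem}\label{subrep}
Let $L$ be a finite-dimensional simple $YQ(n)$-module with an $n\times l$ tableau $A$.
\begin{enumerate}
\item There are finite-dimensional simple $Q(n)$-modules $E_1,\dots,E_l$ such that $L$ embeds in $\ev E_1\otimes\dots\otimes\ev E_l$.
\item The $N$ coordinates of their highest weights can be matched with the entries of $A$ so that all differences are integers of absolute value less than $N$.
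\end{enumerate}
\end{theorem}
\begin{proof}
For a $\p$-module $X$ put $\Co X=\Hom_{U(\p)}(U(\g),X)$. Since $U(\g)=U(\p)\otimes U(\m)$, evaluation at $1$ is an isomorphism of $W$-modules $\Wh(\Co X)\to X$. So $\Sk X$ is the largest Whittaker submodule of $\Co X$. The same holds for $\gl(N)$.

(1) By (W2), $L$ is a simple $W$-module, so $\Sk L$ is a simple $\g$-module. Let $L_0$ be its space of Whittaker vectors for $\gl(N)$. A linear projection $\Sk L\to L$ induces an $\m$-homomorphism $\Sk L\to\Hom_\C(U(\m),L)$. It is injective, because its kernel contains no non-zero Whittaker vector. Taking Whittaker vectors for $\m_{\bar0}$ gives $\dim L_0\le2^{\dim\m_{\bar1}}\dim L$.

Apply (W3) to a simple quotient of $L_0$. We get a non-zero map from $L_0$ to a finite-dimensional $\gl(n)^{\oplus l}$-module $X_0$. By (W1) for $\gl(N)$ and Frobenius reciprocity, it yields a non-zero $\p_{\bar0}$-homomorphism $\Sk L\to X_0$. Hence there is a non-zero $\p$-homomorphism
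$$\Sk L\to\Hom_{U(\p_{\bar0})}(U(\p),X_0).$$
The target is finite-dimensional, so $\Sk L$ has a finite-dimensional simple $\p$-quotient $E$. As $\p$ contains the grading element, $\g_{>0}$ kills $E$, and $E=E_1\boxtimes\dots\boxtimes E_l$. The simple module $\Sk L$ embeds in $\Co E$. Applying $\Wh$, we embed $L$ in $E$.

(2) Let $X$ be a Verma module over $\g_0$ of highest weight $\alpha\in\C^N$, for a Borel subalgebra $\mathfrak b_0$. The module $\Co X$ is the direct product of the eigenspaces of the grading element. Their direct sum has the character of a Verma $\g$-module of highest weight $\alpha$ for the Borel subalgebra $\mathfrak b_0+\m$. This is a finite sum of characters of Verma $\gl(N)$-modules. Their Harish-Chandra parameters are $\alpha+\frac12\sum_{\beta>0}\pm\beta$, where $\beta$ runs over the positive roots of $\gl(N)$. So a product of powers of the corresponding maximal ideals of the center of $U(\gl(N))$ kills $\Co X$.

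If $L$ is a $W$-subquotient of $X$, then $\Sk L$ is a subquotient of $\Co X$. This applies to $\alpha=A$ and to the highest weight $\lambda$ of $E$. Hence $A+\delta$ is a permutation of $\lambda+\delta'$ for some $\delta,\delta'$ of the form $\frac12\sum\pm\beta$. The coordinates of $\delta$ and $\delta'$ lie in $\frac{N-1}2+\Z$ and have absolute value at most $\frac{N-1}2$.
\end{proof}

\section{Tensor products with staircase modules}

\subsection{Disjoint supports}
The \emph{support} $\supp X$ of a finite-dimensional module $X$ consists of all $\pm s$ such that $s$ lies in the core of a $Y_a$-constituent of $X$ for some $a$. For a simple $Q(n)$-module $E$, the support of $\ev E$ consists of the non-zero coordinates of the weights of $E$ and their negatives.

Suppose that $X$ is a weight module whose weights are congruent modulo $\Z^n$. Let $X_{a,k}$ be the $k$-eigenspace of $e_{aa}$. In $T_{aa}=\sum_cT^X_{ac}T^{X'}_{ca}$, the terms with $c\ne a$ lower $k$. Therefore
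\begin{equation}\label{filtration}
X_{a,\le k}\otimes X'\ \text{ is a $Y_a$-filtration of $X\otimes X'$ with quotients }\ X_{a,k}\otimes X',
\end{equation}
where the quotients are tensor products of $YQ(1)$-modules. In particular, $\supp(X\otimes X')\subset\supp X\cup\supp X'$.

\begin{proposition}\label{disjoint}
Let $L,L'$ be finite-dimensional simple modules with disjoint supports. Then $L\boxtimes L'$ is simple, of highest weight $(\Lambda_a\boxtimes\Lambda'_a)$. In particular, $L\otimes L'\simeq L'\otimes L$.
\end{proposition}
\begin{proof}
For a simple $YQ(1)$-module, let $\omega$ be the sum of those entries of its core which lie in $\supp L$. Since $e_{11}$ acts by the sum of all entries of the core, $\omega=k$ on every constituent of $L_{a,k}\otimes L'$.

Let $U$ be a simple submodule of $L\otimes L'$, of highest weight $(\Lambda''_a)$, and put $k_a=\omega(\Lambda_a'')$. We have $Z_U=Z_LZ_{L'}$. By Lemma \ref{center}, $\sum k_a$ is the sum of the total core of $L$, which is the scalar by which $\sum e_{aa}$ acts on $L$. By (\ref{filtration}), $U^\tp\subset L_{a,\le k_a}\otimes L'$ for each $a$. These two facts force $U^\tp\subset L_\kappa\otimes L'$, where $\kappa=(k_1,\dots,k_n)$.

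Let $a>b$. The summands of $T_{ab}=\sum_cT^L_{ac}T^{L'}_{cb}$ shift the weight of $L$ differently, so each of them kills $U^\tp$. Take $c=a$ and $c=b$. The diagonal blocks are $1+O(u^{-1})$, and entries of $T^L$ and $T^{L'}$ supercommute. By induction on the power of $u^{-1}$, both $T^{L'}_{ab}$ and $T^L_{ab}$ kill $U^\tp$. Thus $U^\tp\subset L^\tp\otimes L'^{\,\tp}$.

Now let $U$ be a simple quotient, define $k_a$ as before, and let $\pi:L\otimes L'\to U^\tp$ be the projection. By (\ref{filtration}), $\pi$ kills each $L_{a,<k_a}\otimes L'$. So it kills $L_\mu\otimes L'$ for all $\mu\ne\kappa$. For $a<b$ we have $\pi T_{ab}=0$, and as above this gives $\pi T^L_{ab}=\pi T^{L'}_{ab}=0$. Hence $\pi$ is non-zero on $L^\tp\otimes L'^{\,\tp}$.

By (a) of Section \ref{rankone}, the highest weight space of $L\boxtimes L'$ is simple over $Y_1\otimes\dots\otimes Y_n$. We have shown that it lies in every simple submodule and survives in every simple quotient. The proposition follows.
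\end{proof}

\subsection{Polynomial modules}
A finite-dimensional module is \emph{polynomial} if each of its constituents occurs in some $\V_{z_1}\otimes\dots\otimes\V_{z_d}$. This property passes to subquotients and tensor products.

We recall Penkov's formula \cite{Pe}. If $\lambda_a-\lambda_{a+1}\in\Z_{>0}$ and $\lambda_a+\lambda_b\ne0$ for $a\ne b$, then
\begin{equation}\label{typical}
\ch E(\lambda)=\dim E(\lambda)_\lambda\cdot\det(\tau_a^{\lambda_b})\prod_{a<b}\frac{\tau_a+\tau_b}{\tau_a-\tau_b}.
\end{equation}
For $\re t>1$ define the \emph{staircase module} $D(t)=\ev E(t+n-1,\dots,t+1,t)$. Then
\begin{equation}\label{staircase}
\ch D(t)=2^{\lceil n/2\rceil}(\tau_1\cdots\tau_n)^t\prod_{a<b}(\tau_a+\tau_b),\qquad \supp D(t)=\pm\{t,\dots,t+n-1\}.
\end{equation}

\begin{lemma}\label{onecolumn}
Let $E=E(\lambda)$ be finite-dimensional, with $t+\lambda_n\in\Z_{>0}$. If $D(t)$ and $\ev E$ have disjoint supports, then $D(t)\otimes\ev E\otimes\Gamma_{1/\gamma_{-t}}$ is polynomial.
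\end{lemma}
\begin{proof}
Let $D^*$ be the $Q(n)$-module dual to $D=D(t)$. Its highest weight is $\mu=(-t,\dots,-t-n+1)$. By (\ref{typical}), $\ch(\V\otimes D^*)$ is a multiple of $\ch E(\mu+\varepsilon_1)$. So $\V\otimes D^*$ is generated by the weight space $\V^1\otimes D^*_\mu$. On this space $x_{D^*}$ acts as for $Q(1)$. By (\ref{square}), $x_{D^*}^2=t(t-1)$ on all of $\V\otimes D^*$.

The pairing $\epsilon:D\otimes D^*\to\C$ satisfies $\epsilon(x_D+x_{D^*})=0$. Therefore
$$\epsilon(1-x_Du^{-1})(1-x_{D^*}u^{-1})=\epsilon(1-x^2_{D^*}u^{-2})=\gamma_{-t}\,\epsilon .$$
Thus $\epsilon$ is a $YQ(n)$-homomorphism $D\otimes\ev D^*\to\Gamma_{\gamma_{-t}}$.

All weights of $D\otimes E$ have positive integer coordinates. The highest weight of a simple $Q(n)$-quotient is therefore a strict partition, and this quotient embeds in some $\V^{\otimes d}$. Hence $E$ embeds in $D^*\otimes\V^{\otimes d}$. By Lemma \ref{fusion}, $\ev E$ embeds in some $\ev D^*\otimes\V_{z_1}\otimes\dots\otimes\V_{z_d}$. Composing with the non-degenerate pairing $\epsilon$, we get a non-zero homomorphism
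$$D\otimes\ev E\to\Gamma_{\gamma_{-t}}\otimes\V_{z_1}\otimes\dots\otimes\V_{z_d}.$$
By Proposition \ref{disjoint}, its source is a sum of copies of one simple module.
\end{proof}

Let $A$ be an $n\times l$ tableau of $L$, and let $N=nl$. Call $\mathbf t=(t_1,\dots,t_l)$ \emph{admissible} if the following conditions hold.
\begin{itemize}
\item[(i)] Modulo $\Z$, the entries of $A$ are $-t_1,\dots,-t_l$, each taken $n$ times.
\item[(ii)] We have $\re t_1>N+\max|\re A_{aj}|$ and $\re t_{j+1}\ge\re t_j+n$.
\end{itemize}
Admissible tuples exist by Theorem \ref{subrep}(2), because the coordinates of the highest weight of each $E_j$ are congruent modulo $\Z$. Put
\begin{equation}\label{tilde}
g=\prod_j\gamma_{-t_j}^{-1},\qquad \widetilde L=L\boxtimes D(t_1)\boxtimes\dots\boxtimes D(t_l)\otimes\Gamma_g .
\end{equation}

\begin{theorem}\label{polynomial}
If $\mathbf t$ is admissible, then $\widetilde L$ is simple and polynomial. Its highest weight is
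$$\widetilde\Lambda_a=\Lambda_a\boxtimes V(t_1+n-a,\dots,t_l+n-a)\otimes\Gamma_g .$$
\end{theorem}
\begin{proof}
Take $E_1,\dots,E_l$ from Theorem \ref{subrep}. The supports of the $\ev E_j$, and hence that of $L$, lie in the strip $|\re s|<\re t_1$. The supports of the $D(t_j)$ avoid this strip and each other. Repeated use of Proposition \ref{disjoint} gives the simplicity and the highest weight.

The same proposition lets us move each $D(t_j)$ past the $\ev E_i$ and past the other staircase modules. By (i) and (ii), the $t_j$ can be matched with the $E_i$ so that each pair satisfies the hypotheses of Lemma \ref{onecolumn}. So $\widetilde L$ embeds in a tensor product of $l$ polynomial modules.
\end{proof}

\section{The Drinfeld functor}

\subsection{Affine Sergeev algebras}
The superalgebra $H_d$ of \cite{N1} is generated by the symmetric group $S_d$, odd anticommuting elements $c_1,\dots,c_d$ with $c_k^2=-1$, and even commuting elements $x_1,\dots,x_d$. The group $S_d$ permutes the $c_k$. The element $c_k$ anticommutes with $x_k$ and commutes with the other $x_j$. The transposition $\sigma_k=(k,k+1)$ commutes with $x_j$ for $j\ne k,k+1$, and
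$$x_{k+1}=\sigma_kx_k\sigma_k+(1-c_kc_{k+1})\sigma_k .$$
All $H_d$-modules below are finite-dimensional. We write $M\circ M'$ for the module coinduced from $M\otimes M'$.

Put $I=\Sigma\cup\{0,-\frac12\}$ and call its elements \emph{letters}. For $s\in\C$, let $\bar s$ be the unique letter in $\{s,-s-1\}$. For a word $\bi=i_1\dots i_d$, let $M[\bi]$ be the generalized eigenspace of $(x_k^2)$ with eigenvalues $(i_k(i_k+1))$. If it is non-zero, we call $\bi$ a \emph{word of} $M$. The \emph{formal character} of $M$ is $\sum_\bi\dim M[\bi]\,\bi$.

After completion, $H_d$ is a quiver Hecke--Clifford superalgebra of types $A_\infty$, $B_\infty$ and $C_\infty$ \cite[Section 5]{KKT}. The following standard facts therefore hold by \cite{HW,KKO}; for integer letters see also \cite{Kl}.
\begin{itemize}
\item[(H1)] The formal characters of the simple modules are linearly independent. Induction and coinduction correspond to the shuffle product.
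\item[(H2)] For $M$ simple, let $\tilde f_iM$ be the simple quotient of the module induced from $M\boxtimes M(i)$, where $M(i)$ is the simple $H_1$-module with word $i$. Let $m=\varepsilon_i(M)$ be the largest number such that a word of $M$ ends with $i^m$. Then $M\simeq\tilde f_i^mM'$ with $M'$ simple and $\varepsilon_i(M')=0$. Moreover, $\bi\, i^m$ is a word of $M$ if and only if $\bi$ is a word of $M'$.
\item[(H3)] Formal characters satisfy the Serre relations. Explicitly, let $\mathfrak n$ be the Lie algebra generated by the matrices $\mathsf e_i=\sum_{\bar s=i}E_{s+1,s}$, whose rows and columns are indexed by $\C$. Then $\mathsf e_{i_d}\cdots\mathsf e_{i_1}\mapsto\dim M[\bi]$ is a well-defined linear form on $U(\mathfrak n)$.
\end{itemize}

We also need the segment modules, compare \cite{HKS}. Take $n=1$ and the two-dimensional module $E=U(Q(1))/(e_{11}-s)$. Let $\Delta(s,d)=E\otimes\V^{\otimes d}$, with $\sigma_k=P_{k,k+1}$, $c_k=J_k$, and $x_k$ as in Lemma \ref{fusion}. This is an $H_d$-module of dimension $2^{d+1}$. By (\ref{square}), its only word is
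\begin{equation}\label{segment}
\overline s\ \ \overline{s+1}\ \cdots\ \overline{s+d-1}.
\end{equation}
These words are the matrix coefficients of the defining representation of $\mathfrak n$. The matrix coefficients of a unipotent matrix group generate its coordinate ring, which here is the graded dual of $U(\mathfrak n)$. By (H1) and (H3),
\begin{equation}\label{generate}
\text{the $\Delta(s,d)$ generate the Grothendieck ring of $\textstyle\bigoplus_dH_d$ over $\mathbb R$.}
\end{equation}

\subsection{Construction of the functor}
The even involutions $P_{k,k+1}\sigma_k$ and $\sqrt{-1}J_kc_k$ define an action of the hyperoctahedral group $B_d$ on $\V^{\otimes d}\otimes M$. Let $\F_n(M)$ be the space of invariants. The Yangian acts on $\V^{\otimes d}\otimes M$ by
$$T(u)=R_{01}(u,x_1)\cdots R_{0d}(u,x_d),$$
where $0$ labels the auxiliary space. The next two lemmas are due to Nazarov \cite[Section 5]{N2}. We include proofs, since our later formulas depend on the conventions. Put $x_k'=(1k)x_1(1k)$ and $\Theta_k(y)=1-R_{0k}(u,y)$.

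\begin{lemma}\label{additive}
On $\V\otimes\F_n(M)$ we have $T(u)=1-\sum_k\Theta_k(x'_k)$. Hence $\F_n(M)$ is a submodule.
\end{lemma}
\begin{proof}
Let $v$ be $B_d$-invariant. Then $(jd)v=P_{jd}v$ and $-c_jc_d(jd)v=P'_{jd}v$. Since $x_d-x_d'=\sum_{j<d}(1-c_jc_d)(jd)$, the resolvent identity gives
$$\Bigl(\frac1{u-x_d}-\frac1{u-x_d'}\Bigr)v=\frac1{u-x_d}\sum_{j<d}\Bigl(\frac{P_{jd}}{u-x_j'}+\frac{P'_{jd}}{u+x_j'}\Bigr)v .$$
Multiply by $P_{0d}$, and use $P_{0d}P_{jd}=P_{0j}P_{0d}$ and $P_{0d}P'_{jd}=-P'_{0j}P_{0d}$. Add to the result the identity obtained from it by conjugating with $J_0$ and replacing $u$ by $-u$. We get
$$\bigl(\Theta_d(x_d)-\Theta_d(x_d')\bigr)v=\sum_{j<d}\Theta_j(x_j')\Theta_d(x_d)v .$$
As $R_{0d}(u,x_d)v$ is $B_{d-1}$-invariant, the formula follows by induction on $d$. Its right hand side commutes with $B_d$.
\end{proof}

\begin{lemma}\label{functor}
The functor $\F_n$ is exact, and $\F_n(M\circ M')\simeq\F_n(M)\otimes\F_n(M')$. It induces a type-preserving bijection from the simple modules $M$ with $\F_n(M)\ne0$ to the simple polynomial modules.
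\end{lemma}
\begin{proof}
The canonical map $M\circ M'\to M\otimes M'$ commutes with the $x_k$, and by Frobenius reciprocity it induces the stated isomorphism. Also $\F_n(M(i))\simeq\V_z$ for $z^2=i(i+1)$. By exactness, every simple polynomial module is a constituent of some $\F_n(M)$ with $M$ simple. Conversely, $\V^{\otimes d}\otimes M$ is filtered by products of modules $\V_z$.

Let $\mathcal B=\End(\V^{\otimes d})\otimes H_d$, and let $\pi\in\mathcal B$ be the average over $B_d$. The algebra $\mathcal B$ is Morita equivalent to $H_d$, and $\F_n(M)=\pi(\V^{\otimes d}\otimes M)$. It remains to show that $YQ(n)$ maps onto $\pi\mathcal B\pi$. Filter $\mathcal B$ by the degree in the $x_k$. Let $\mathcal A$ be the algebra of $B_1$-invariants in $(\End\V)[x]$. Then $\operatorname{gr}(\pi\mathcal B\pi)=(\mathcal A^{\otimes d})^{S_d}\pi$. By Lemma \ref{additive}, the symbols of the entries of the $T^{(r)}$ span the elements $\sum_ka^{(k)}\pi$, where $a^{(k)}$ is $a\in\mathcal A$ placed in the $k$-th factor. In characteristic zero such sums generate $(\mathcal A^{\otimes d})^{S_d}$.
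\end{proof}

\subsection{The functor for $n=1$}
Let $G$ be the product of the group of all series $f$ and the free abelian group on symbols $y_s$, $s\in\Sigma$. In the group ring $\mathbb R[G]$ we write $[f]$ for the element $f$, and put
$$v_0=\sqrt2,\qquad v_s=y_s,\qquad v_{-s}=y_s^{-1}[\gamma_s](1+[\zeta_s])\quad(s\in\Sigma).$$
Then $v_sv_{-s}=[\gamma_s]+[\gamma_{s-1}]$. By Section \ref{rankone}, there is a ring homomorphism $\psi$ from the Grothendieck ring of $YQ(1)$ to $\mathbb R[G]$ with $\psi(\Gamma_f)=[f]$ and $\psi(V(s))=\sqrt2\,v_s$ for $s\ne0$. The substitution $y_s\mapsto\sqrt2$, $[f]\mapsto1$ turns $\psi$ into the dimension.

Order $I$ by real part, and then by imaginary part. Introduce \emph{slots} $i^-$ for $i\in\Sigma$ and $i^+$ for $i\in I$. Arrange them in a row: first the $i^-$ in decreasing order of $i$, then the $i^+$ in increasing order. Attach to them the monomials
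$$\beta_{i^+}=\frac{y_{i+1}}{y_i},\quad \beta_{i^-}=[\zeta_i]\frac{y_{i+1}}{y_i}\quad(i\in\Sigma),\qquad \beta_{0^+}=\sqrt2\,y_1,\qquad \beta_{(-1/2)^+}=\frac{y_{1/2}^2}{[\gamma_{-1/2}]}.$$
These are multiplicatively independent modulo scalars.

A \emph{filling} $\bk$ is a finitely supported function from the slots to $\Z_{\ge0}$. We use the multi-index notation $|\bk|$, $\bk!$ and $\beta^\bk$. The word $\bi(\bk)$ is obtained by reading the slots from left to right and writing $\bk(i^\pm)$ copies of $i$ for the slot $i^\pm$.

\begin{proposition}\label{F1}
For every $H_d$-module $M$,
$$\psi(\F_1(M))=2^{-d}\sum_{|\bk|=d}\dim M[\bi(\bk)]\,\frac{\beta^\bk}{\bk!}.$$
\end{proposition}
\begin{proof}
Both sides are multiplicative, by Lemma \ref{functor} and (H1). By (\ref{generate}) we may take $M=\Delta(s,d)$. Put $b=s+d$. We show that both sides equal $2v_bv_{-s}/[\gamma_s]$.

Taking invariants first under the $\sqrt{-1}J_kc_k$ and then under $S_d$, we see that $\F_n(\Delta(s,d))$ has the character of two copies of $S^d\V$. Thus
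\begin{equation}\label{q}
\ch\F_n(\Delta(s,d))=2q_d,\qquad\text{where}\quad \sum_{d\in\Z}q_dz^d=\prod_{a=1}^n\frac{1+\tau_az}{1-\tau_az}\in\Z[\tau][[z]].
\end{equation}
In particular, $\dim\F_1(M)=4$. By (\ref{rho}), $Z(u)$ acts on $\F_1(M)$ by $\zeta_b\zeta_{-s}$. So every constituent has the form $V(\bs)\otimes\Gamma_{f/\gamma_s}$, where $\bs$ is $(b,-s)$ with a possible zero removed.

All $x_k'$ have square $s(s+1)$. By Lemma \ref{additive}, $\gamma_sT(u)$ has degree at most $2$ in $u^{-1}$. Hence so does the product of $f$ with an odd entry of $T(u)$ on $V(\bs)$. Let $\xi_i$ be the odd generator of the $i$-th copy of $Q(1)$. Up to signs, this entry is
$$\xi_1u^{-1}\qquad\text{or}\qquad(\xi_1+\xi_2)u^{-1}\pm(s_2\xi_1-s_1\xi_2)u^{-2}.$$
In the second case the two coefficients are linearly independent, because $s_1+s_2=d\ne0$. Since $f$ is even, $f=1$ in both cases. Comparing dimensions, we find that the left hand side is $2v_bv_{-s}/[\gamma_s]$.

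The right hand side is $2\sum\beta^\bk/\bk!$, summed over the fillings with word (\ref{segment}). There are three cases.
\begin{itemize}
\item If $s\in\Sigma$, the word increases. Its first letter may occupy either slot, and the others occupy $+$ slots. The sum is $(1+[\zeta_s])y_b/y_s$.
\item If $-b\in\Sigma$, the word decreases from $-s-1$ to $-b$. Its last letter may occupy either slot, and the others occupy $-$ slots. The sum is $(1+[\zeta_{-b}])[\gamma_{-b}/\gamma_s]\,y_{-s}/y_{-b}$.
\item Otherwise $s\in\frac12\Z$ and $s\le0\le b$. The word decreases to $0$ or $-\frac12$ and then increases, and the filling is unique. The product telescopes to $y_by_{-s}/[\gamma_s]$ if $s,b\ne0$. Here, for integer $s$, the letter $0$ occurs twice and contributes $\beta_{0^+}^2/2!=y_1^2$. The product is $\sqrt2\,y_b$ if $s=0$, and $\sqrt2\,y_{-s}/[\gamma_s]$ if $b=0$.
\end{itemize}
In each case the sum is $v_bv_{-s}/[\gamma_s]$.
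\end{proof}

Define the \emph{leading monomial} of a simple $YQ(1)$-module by
$$\lm(V(\bs)\otimes\Gamma_f)=[f]\prod_{s_j\in\Sigma}y_{s_j}\prod_{-s_j\in\Sigma}y_{-s_j}^{-1}[\gamma_{-s_j}].$$
The other monomials of $\psi(X)$ are obtained from $\lm X$ by multiplying by factors $[\zeta_i]=\beta_{i^-}/\beta_{i^+}$. Order the fillings lexicographically, reading the slots from right to left. If $\psi(X)$ is a combination of monomials $\beta^\bk$, it follows that $\lm X$ corresponds to the largest filling that occurs.

\subsection{Highest weights and crystals}
Let $M_0=M$ be a simple $H_d$-module, and let $j_1,\dots,j_r$ be letters. Define $m_p$ and $M_p$ by $m_p=\varepsilon_{j_p}(M_{p-1})$ and $M_{p-1}\simeq\tilde f_{j_p}^{m_p}M_p$. The sequence $(m_p)$ is the usual \emph{string} of the crystal element $M$.

\begin{lemma}\label{string}
Some word of $M$ ends with $j_r^{m_r}\cdots j_1^{m_1}$. If a word of $M$ ends with $j_r^{h_r}\cdots j_1^{h_1}$, then $(h_p)\le(m_p)$ lexicographically, and $\sum h_p\le\sum m_p$.
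\end{lemma}
\begin{proof}
We use induction on $r$. Everything except the last inequality follows at once from (H2). Every word of $M$ is a shuffle of a word of $M_1$ with $j_1^{m_1}$. So after deleting at most $m_1$ letters from the given ending, we obtain an ending $j_r^{h'_r}\cdots j_1^{h'_1}$ of a word of $M_1$. Here $h_1'=0$, since $\varepsilon_{j_1}(M_1)=0$. By induction $\sum h_p'\le m_2+\dots+m_r$.
\end{proof}

For a word $\bi=i_1\dots i_d$ put $M(\bi)=\tilde f_{i_d}\cdots\tilde f_{i_1}\C$, where $\C$ is the trivial $H_0$-module.

\begin{theorem}\label{crystal}
Let $M$ be simple, and let $\F_n(M)\neq0$ have highest weight $(\Lambda_a)$. Then there are unique fillings $\bk_a$ such that $\beta^{\bk_a}$ is proportional to $\lm(\Lambda_a)\prod_{b>a}[Z_{\Lambda_b}]$, and
$$M\simeq M\bigl(\bi(\bk_n)\cdots\bi(\bk_1)\bigr).$$
\end{theorem}
\begin{proof}
Let $\nu\in\Z_{\ge0}^n$ have sum $d$, and let $\pi_\nu$ be the projection to
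$$(\V^n)^{\otimes\nu_n}\otimes\dots\otimes(\V^1)^{\otimes\nu_1}\otimes M.$$
It identifies the weight space $\F_n(M)_\nu$ with the space $X_\nu$ of invariants of $B_{\nu_n}\times\dots\times B_{\nu_1}$. The latter is obtained by applying $\F_1$ in each factor to the restriction of $M$ to $H_{\nu_n}\otimes\dots\otimes H_{\nu_1}$. So it is a module over $YQ(1)^{\otimes n}$. The $a$-th factor acts by the product $T^{[a]}$ of the $R_{0k}(u,x_k)$ over the positions $k$ of colour $a$. Outer tensor products span the Grothendieck group of $\bigotimes_aH_{\nu_a}$ over $\mathbb R$, so Proposition \ref{F1} gives
\begin{equation}\label{weightspace}
\psi^{\otimes n}(X_\nu)=2^{-d}\sum_{|\bk_a|=\nu_a}\dim M[\bi(\bk_n)\cdots\bi(\bk_1)]\ \frac{\beta^{\bk_1}}{\bk_1!}\otimes\dots\otimes\frac{\beta^{\bk_n}}{\bk_n!}.
\end{equation}

List from right to left the slots whose letters occur in $M$, and repeat this list $n$ times. The string of $M$ along it is a tuple of fillings $(\bk_1^*,\dots,\bk_n^*)$. By Lemma \ref{string} and (\ref{weightspace}), every weight $\nu$ of $\F_n(M)$ satisfies
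$$\nu_1+\dots+\nu_a\le|\bk_1^*|+\dots+|\bk_a^*|\quad\text{for all }a.$$
The case $a=n$ shows that the string exhausts $M$. Thus $M\simeq M(\bi(\bk^*_n)\cdots\bi(\bk^*_1))$. Moreover, $\nu=(|\bk_a^*|)$ is a weight, and so it is the highest one. For this $\nu$, the tuple $(\bk_a^*)$ is the lexicographically largest one occurring in (\ref{weightspace}).

It remains to compare $T^{[a]}$ with $T_{aa}$ on the highest weight space. Let $T_{\ge a}$ be the corner of $T$ formed by the colours $\ge a$. It preserves $\V^a\otimes\F_n(M)^\tp$ and acts there by $T_{aa}$. Hence $T_{aa}^{-1}=(T_{\ge a}^{-1})_{aa}$ on that space. Put $m=\nu_n+\dots+\nu_a$ and $m'=m-\nu_a$.

The operators $P_{0k}$ and $P'_{0k}$ exchange the colours in positions $0$ and $k$. Follow the colours in $\pi_\nu R_{01}\cdots R_{0d}$ from left to right, starting with an auxiliary colour $\ge a$. An exchange at a position $k>m$ makes the auxiliary colour less than $a$, and it then stays less than $a$. So these positions contribute only the identity to $T_{\ge a}$. This argument needs only that the first $m$ colours are $\ge a$ and the others are $<a$. Hence we may invert, and $T_{\ge a}^{-1}$ may be replaced by $R_{0m}^{-1}\cdots R_{01}^{-1}$.

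Now start with the auxiliary colour $a$, and recall that $R(u,x)^{-1}=\rho(u,x)^{-1}R(-u,-x)$. The positions $m,\dots,m'+1$ contribute $(T^{[a]})^{-1}$. An exchange at a position $k\le m'$ makes the auxiliary colour greater than $a$, and it then stays greater than $a$. So such a position contributes $\rho(u,x_k)^{-1}$ to the block $aa$. Therefore, on the highest weight space,
$$T_{aa}(u)=T^{[a]}(u)\prod_{k\le m'}\rho(u,x_k).$$
The last product is the inverse of the product of the series $Z(u)$ of the factors $b>a$. It follows that $X_\nu$ is simple, and that its $a$-th factor is the twist of $\Lambda_a$ by $\prod_{b>a}Z_{\Lambda_b}$. Comparing leading monomials in (\ref{weightspace}) gives $\bk_a=\bk_a^*$.
\end{proof}

\section{Characters of simple modules}

Let $L$ be a finite-dimensional simple $YQ(n)$-module of highest weight $(\Lambda_a)$. Twists do not change $\ch L$, so by Lemma \ref{tableau} we may assume that $L$ has an $n\times l$ tableau $A$. Put $N=nl$, fix an admissible $\mathbf t$, and let $\widetilde\Lambda_a$ be as in Theorem \ref{polynomial}. Let $\kappa$ be the sum of the lengths of the cores of the $\Lambda_a$, and put
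$$\mathcal D=2^{\lceil(\kappa+N)/2\rceil-\lceil\kappa/2\rceil}\,(\tau_1\cdots\tau_n)^{t_1+\dots+t_l}\prod_{a<b}(\tau_a+\tau_b)^l .$$

\begin{theorem}\label{main}
There are unique fillings $\bk_a^L$ such that $\beta^{\bk_a^L}$ is proportional to $\lm(\widetilde\Lambda_a)\prod_{b>a}[Z_{\widetilde\Lambda_b}]$. Put $\bi_L=\bi(\bk^L_n)\cdots\bi(\bk^L_1)$ and $M=M(\bi_L)$. Then
$$L\boxtimes D(t_1)\boxtimes\dots\boxtimes D(t_l)\otimes\Gamma_g\simeq\F_n(M).$$
If $h$ is the number of letters of $\bi_L$ which lie in $\Sigma$, then
$$\ch L=\frac1{2^h\,\mathcal D}\sum_{\bk_1,\dots,\bk_n}\frac{\dim M[\bi(\bk_n)\cdots\bi(\bk_1)]}{\bk_1!\cdots\bk_n!}\ \tau_1^{|\bk_1|}\cdots\tau_n^{|\bk_n|}.$$
\end{theorem}
\begin{proof}
The isomorphism follows from Theorem \ref{polynomial}, Lemma \ref{functor} and Theorem \ref{crystal}. The highest weight spaces of $L$ and $\widetilde L$ have dimensions $2^{\lceil\kappa/2\rceil}$ and $2^{\lceil(\kappa+N)/2\rceil}$. So (\ref{staircase}) gives $\ch\F_n(M)=\mathcal D\ch L$. Now pass to dimensions in (\ref{weightspace}). This sends $\beta_{i^\pm}$ to $1$ for $i\in\Sigma$, and it sends the two remaining monomials $\beta$ to $2$.
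\end{proof}

\begin{remark}\label{sharp}
By (\ref{weightspace}), the weight $(1,\dots,1)$ of $\F_d(M)$ has multiplicity $\dim M$ for every $H_d$-module $M$. Hence any character formula for all the algebras $YQ(n)$ computes the dimensions of all simple $H_d$-modules.
\end{remark}

\subsection{The Kazhdan--Lusztig formula}
Let $\bi$ be a word of length $d$ with no letter in $\frac12\Z$. The $H_d$-modules with such letters are modules over quiver Hecke algebras of type $A_\infty$, and so they correspond to modules over the degenerate affine Hecke algebra of $GL(d)$; see \cite{KKT,BK2}. Passing from the latter to $H_d$ multiplies formal characters by $2^d$ and respects the operators $\tilde f_i$. We recall the known description of the simple Hecke modules.

They are labelled by multisets of segments $[b,b')=(b,b+1,\dots,b'-1)$. The operator $\tilde f_i$ acts on these multisets as follows \cite{LTV,Va}. List the segments with $b'\in\{i,i+1\}$ by increasing $b$, putting those with $b'=i+1$ first when the $b$ are equal. Treat $[b,i)$ as an opening bracket and $[b,i+1)$ as a closing bracket. Replace the leftmost unmatched $[b,i)$ by $[b,i+1)$; if there is none, add the segment $[i,i+1)$. Let $\mathbf m(\bi)$ be the result of applying $\tilde f_{i_1},\dots,\tilde f_{i_d}$, in this order, to the empty multiset.

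Suppose that $\mathbf m$ consists of $r$ segments in one coset of $\Z$, with left ends $b_1\ge\dots\ge b_r$ and right ends $b'_1\ge\dots\ge b'_r$. Let $w\in S_r$ be the longest permutation such that the segments are $[b_{w(j)},b'_j)$, and let $w_0$ be the longest element of $S_r$. The formal character of the simple Hecke module labelled by $\mathbf m$ is
\begin{equation}\label{hecke}
\sum_{y\ge w}(-1)^{\ell(y)-\ell(w)}\,\mathsf P_{yw_0,ww_0}(1)\prod_{j=1}^r[b_{y(j)},b_j'),
\end{equation}
see \cite{Su}. Here $\mathsf P$ denotes Kazhdan--Lusztig polynomials, and the product is the shuffle product. A segment of length zero is $1$, and a segment of negative length is $0$. If several cosets occur, the characters of the parts multiply. With $q_d$ as in (\ref{q}), put
$$\mathcal Q_{\mathbf m}=\sum_{y\ge w}(-1)^{\ell(y)-\ell(w)}\,\mathsf P_{yw_0,ww_0}(1)\prod_{j=1}^rq_{b_j'-b_{y(j)}}(\tau_1,\dots,\tau_n).$$
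For a general $\mathbf m$, let $\mathcal Q_{\mathbf m}$ be the product of these expressions over the cosets.

\begin{theorem}\label{KL}
If no entry of $A$ lies in $\frac12\Z$, then
$$\ch L=\frac{\mathcal Q_{\mathbf m(\bi_L)}}{2^{\lfloor N/2\rfloor}\,(\tau_1\cdots\tau_n)^{t_1+\dots+t_l}\prod_{a<b}(\tau_a+\tau_b)^l}.$$
\end{theorem}
\begin{proof}
No $t_j$ lies in $\frac12\Z$, so no $y_s$ with $s\in\frac12\Z$ occurs in $\lm\widetilde\Lambda_a$. If $\bi(\bk_a^L)$ had letters in $\frac12\Z$, then $y_{i+1}$ would occur for the largest such letter $i$. Hence $\bi_L$ has no such letters.

The formal character of $M$ is therefore $2^d$ times the one given by (\ref{hecke}) for $\mathbf m(\bi_L)$. By (H1), the class of $M$ is obtained from (\ref{hecke}) by replacing each non-empty segment $[b,b')$ with $\frac12[\Delta(b,b'-b)]$. Lemma \ref{functor} and (\ref{q}) give $\ch\F_n(M)=\mathcal Q_{\mathbf m(\bi_L)}$. Finally, $A$ has no zero entries, so $\kappa\equiv N\pmod2$. The power of $2$ in $\mathcal D$ is then $2^{\lfloor N/2\rfloor}$.
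\end{proof}

\begin{example}
Let $n=2$, $l=1$ and $L=\ev E(\lambda_1,\lambda_2)$, where $\lambda_2\in\Sigma\setminus\frac12\Z$. Put $\mu=-t_1$. The monomials of Theorem \ref{main} are $y_{\lambda_2}/y_\mu$ for $a=2$ and $[\zeta_{\lambda_2}]y_{\lambda_1}/y_{\mu-1}$ for $a=1$. Hence
$$\bi_L=(\mu,\dots,\lambda_2-1)\,(\lambda_2)\,(\mu-1,\dots,\lambda_2-1)\,(\lambda_2+1,\dots,\lambda_1-1),$$
and $\mathbf m(\bi_L)=\{[\mu,\lambda_1),[\mu-1,\lambda_2)\}$. Theorem \ref{KL} gives
$$\ch L=\frac{q_{\lambda_1-\mu}\,q_{\lambda_2-\mu+1}-q_{\lambda_1-\mu+1}\,q_{\lambda_2-\mu}}{2(\tau_1\tau_2)^{-\mu}(\tau_1+\tau_2)}.$$
Since $q_k=2(\tau_1^k-\tau_2^k)\frac{\tau_1+\tau_2}{\tau_1-\tau_2}$ for $k>0$, this agrees with (\ref{typical}).
\end{example}

\subsection{Tensor products}
For a simple module $X$ put $\langle X\rangle=[X]/\sqrt2$ if $X$ is of Q-type, and $\langle X\rangle=[X]$ otherwise. Let $L,L'$ be finite-dimensional simple modules with tableaux $A,A'$. Choose admissible $\mathbf t,\mathbf t'$ such that $(\mathbf t,\mathbf t')$ satisfies (ii) for the juxtaposed tableau $(A\,A')$. Let $M,M'$ be the modules given by Theorem \ref{main}. For a constituent $L''$ of $L\otimes L'$, define $\widetilde L''$ by (\ref{tilde}), using $(\mathbf t,\mathbf t')$.

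\begin{corollary}\label{products}
The relation $\widetilde L''\simeq\F_n(M'')$ is a bijection between the constituents $L''$ of $L\otimes L'$ and the constituents $M''$ of $M\circ M'$ with $\F_n(M'')\ne0$. The coefficient of $\langle L''\rangle$ in $\langle L\rangle\langle L'\rangle$ equals the coefficient of $\langle M''\rangle$ in $\langle M\rangle\langle M'\rangle$.
\end{corollary}
\begin{proof}
The support of $L''$ lies in $\supp L\cup\supp L'$, which avoids the supports of all the staircase modules. Let $\delta$ be the product of the classes $\langle D(t)\otimes\Gamma_{1/\gamma_{-t}}\rangle$ over the entries $t$ of $(\mathbf t,\mathbf t')$. By Proposition \ref{disjoint}, the modules $\widetilde L''$ are simple and pairwise distinct, and $\langle\widetilde L''\rangle=\langle L''\rangle\delta$. The same proposition gives $\langle L\rangle\langle L'\rangle\delta=\langle\F_n(M)\rangle\langle\F_n(M')\rangle$. Now apply Lemma \ref{functor}.
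\end{proof}

\bigskip
\noindent\emph{Keywords:} super Yangian, queer Lie superalgebra, finite $W$-algebra, affine Sergeev algebra, Kazhdan--Lusztig polynomial

\end{document}
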